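\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\LL}[2]{\norm{#1}_{L^{#2}}}
\newcommand{\HH}[1]{\norm{#1}_{H^1}}
\newcommand{\ip}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{definition}[teo]{Definition}

\title{A short proof of global well-posedness for a nonlocal
Gross-Pitaevskii equation with non-zero condition at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\emph{We give a short, self-contained proof of de Laire's theorem that the
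Gross-Pitaevskii equation with a positive definite or positive nonlocal potential is globally
well-posed in $\phi+H^1(\R^N)$. One inequality, obtained by completing a square, bounds the
frequency-truncated solutions for all times, for both kinds of potential and in every
dimension. One stability estimate then gives existence, uniqueness and continuous dependence.
No local Cauchy theory is used, and no spatial derivative of the nonlinearity is estimated.
The argument also weakens the hypotheses, and gives at most linear growth for all the positive
definite potentials considered.}\\

\noindent{\bf Keywords} Gross-Pitaevskii equation; Nonlocal interaction; Global
well-posedness; Frequency truncation.\\

\noindent{\bf Mathematics Subject Classification} 35Q55; 35A01; 35Q40.
\end{abstract}

\section{Introduction}
\subsection{The problem}
A Bose gas with unit density at infinity, whose particles interact through a potential $W$, is
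modelled by the equation
\begin{equation}\label{NGP}\tag{NGP}
i\partial_t u+\Delta u+u\,(W*(1-\abs u^2))=0\ \text{ on }\R^N\times\R,\qquad u(0)=u_0 .
\end{equation}
Throughout, $W$ is a real-valued even tempered distribution. The associated energy is
\[
E(u)=\frac12\int_{\R^N}\abs{\nabla u}^2\,dx
+\frac14\int_{\R^N}(W*(1-\abs u^2))(1-\abs u^2)\,dx .
\]

For $W=\delta$, global solutions were constructed by B\'ethuel and Saut \cite{BS}, G\'erard
\cite{Ge} and Gallo \cite{Ga}. The nonlocal case is due to de Laire \cite[Theorem~1.2]{dL}. He
proved global well-posedness in $\phi+H^1(\R^N)$, where $\phi$ is a fixed background of finite
energy, for large classes of positive definite and of positive potentials. Later, Pecher
\cite{Pe} treated data below $H^1$ for smoothing potentials in dimension three. De Laire and
Mennuni \cite[Theorem~3]{dLM} covered further positive definite potentials in dimension one,
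namely $L^3$-multipliers whose symbol is positive and of class $C^2$ near the origin.

The proof in \cite{dL} has two parts. In the local part, the nonlinearity is split into four
terms, and each is estimated together with its gradient. An abstract theorem
\cite[Theorem~4.4.6]{Ca} then supplies existence, uniqueness, the blow-up alternative and the
conservation of energy. In the global part, the $L^2$-norm of $u-\phi$ is bounded by separate
arguments, according to the type of potential and to the dimension. Our purpose is to replace
both parts by a shorter argument which is written out in full.

\subsection{Main results}
We write $W\in\M_{p,q}$ if $f\mapsto W*f$ is bounded from $L^p(\R^N)$ to $L^q(\R^N)$, with norm
$\norm W_{p,q}$, and $p'$ denotes the exponent conjugate to $p$. We assume that
\begin{equation}\label{H}\tag{H}
W\in\M_{2,2}\cap\M_{p,p'}\quad\text{for some }p\in(1,2]\text{ with }p'>N/2 .
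\end{equation}
If $N\le3$ one may take $p=2$, and \eqref{H} just says that $\widehat W$ is bounded. The
background is a complex-valued function such that
\begin{equation}\label{phi}
\phi\in L^\infty(\R^N),\qquad \nabla\phi\in H^1(\R^N),\qquad \abs\phi^2-1\in L^2(\R^N).
\end{equation}
We call $W$ \emph{positive} if $\ip{W,\psi}\ge0$ for all test functions $\psi\ge0$, and
\emph{positive definite} if $\ip{W,\psi*\psi(-\,\cdot)}\ge0$ for all real test functions $\psi$.

\begin{teo}\label{global}
Let $N\ge1$ and assume \eqref{H} and \eqref{phi}. Suppose that either
\begin{itemize}
\item[$(a)$] $W$ is positive definite, or
\item[$(b)$] $W$ is positive and $W\in\M_{1,1}$.
\end{itemize}
Then each $w_0\in H^1(\R^N)$ determines exactly one $w\in C(\R,H^1(\R^N))$ such that
$u=\phi+w$ solves \eqref{NGP} with $u_0=\phi+w_0$. It has the following properties.
\begin{itemize}
\item[$(i)$] $w\in C^1(\R,H^{-1}(\R^N))$, and $E(u(t))=E_0:=E(u_0)$ for all $t\in\R$. The map
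$w_0\mapsto w$ is continuous from $H^1(\R^N)$ to $C(I,H^1(\R^N))$ for every compact
interval $I$.
\item[$(ii)$] In case $(a)$, for all $t\in\R$,
\begin{equation}\label{linear}
\LL{u(t)-\phi}2\le\LL{u_0-\phi}2
+\Big(\LL{\Delta\phi}2+2\LL\phi\infty\sqrt{\norm W_{2,2}E_0}\Big)\abs t .
\end{equation}
\end{itemize}
\end{teo}

This statement contains all of \cite[Theorem~1.2]{dL}, for the following reasons.
\begin{itemize}
\item The hypothesis $(\mathcal W_N)$ of \cite{dL} requires that
$W\in\M_{2,2}\cap\bigcap_{j=1}^4\M_{p_j,q_j}$. These eight exponents and two auxiliary ones lie
in $[1,\infty)$ and obey a list of constraints, among which
\begin{equation}\label{p4}
p_4<\frac N{N-2}\quad\text{and}\quad q_4>\frac N2\qquad\text{if }N\ge3 .
\end{equation}
By Lemma~\ref{reduction} below, this much already implies \eqref{H}.
\item The conditions on $\phi$ in \cite{dL} include $\phi\in W^{1,\infty}$, $\nabla\phi\in H^2$
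and $\abs\phi^2-1\in L^2$, so they imply \eqref{phi}.
\item Part (i) of de Laire's theorem is case $(a)$ with $N\ge2$, together with case $(b)$.
\item Its part (ii) assumes that $\essinf\widehat W\ge\sigma>0$, and asserts global
well-posedness for $N\ge1$ and a bound of the form \eqref{linear}, with a slope depending only
on $E_0,W,\phi,\sigma$. Such a $W$ is positive definite by Plancherel's theorem, so it falls
under case $(a)$.
\end{itemize}

The proof rests on two estimates. Proposition~\ref{key} controls at once the kinetic energy and
the rate of change of $\LL w2^2$. We apply it to frequency truncations of \eqref{NGP}, which
are ordinary differential equations, and obtain global approximate solutions with uniform
bounds. Proposition~\ref{stability} compares any two functions that satisfy the equation at
low frequencies. It shows that the approximations converge, and that the limit is unique and
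depends continuously on the data. Apart from basic functional analysis, we use only the
inequalities of H\"older, Young, Gagliardo-Nirenberg and Gronwall, the Riesz-Thorin and
Cauchy-Lipschitz theorems, and the explicit kernel of $e^{it\Delta}$.

Several ingredients come from earlier work. The setting $\phi+H^1$ is that of \cite{Ga,dL}. The
idea of controlling a positive potential through its action on $L^1$ is from \cite{dL}, and the
differential inequality behind \eqref{linear} goes back to Banica and Vega \cite{BV}.
Constructing a solution as the limit of a Cauchy sequence of approximations is the method of
Cazenave and Haraux \cite[Chapter~7]{CH} and Hayashi \cite{Ha}; for frequency truncations see
also \cite{Car,ORS}. Deducing energy conservation and $H^1$-continuity from uniqueness and an
energy inequality is classical (see \cite{GV} and \cite[Chapter~3]{Ca}), and so is the duality
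argument in Lemma~\ref{disp} (see \cite[Chapter~2]{Ca}). What we add is Proposition~\ref{key},
the reduction to the single exponent $p$, and an arrangement in which no local theory is needed.

\subsection{Examples}
\begin{enumerate}
\item[(i)] If $N\le3$, case $(a)$ covers every even symbol with $0\le\widehat W\in L^\infty$.
This includes $W=\delta$. It also includes the borderline dipolar potential
$\widehat W(\xi)=\xi_3^2/\abs\xi^2$ on $\R^3$, for which \eqref{linear} replaces the exponential
bound of \cite{dL}.
\item[(ii)] If $W\in L^1\cap L^s$ with $1\le s<\infty$ and $s>N/4$, Young's inequality gives
\eqref{H} with $p'=2s$. Thus the characteristic function of a ball centred at the origin falls
under case $(b)$ in every dimension.
\end{enumerate}

Section~\ref{sec-pos} contains the inequalities that come from the sign of $W$, and
Section~\ref{sec-H} those that come from \eqref{H}. The stability estimate is proved in
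Section~\ref{sec-stab}, and Theorem~\ref{global} in Section~\ref{sec-global}.

\section{Positive definite and positive potentials}\label{sec-pos}
Function spaces are taken over $\R^N$. We set $z_1\cdot z_2=\Re(z_1\bar z_2)$ for
$z_1,z_2\in\C$ and $\ip{f,g}=\int f\cdot g\,dx$, and use the same bracket for the duality
between $H^{-1}$ and $H^1$. Constants $C$ may depend on $N,p,W,\phi$; any further dependence is
displayed. Let
\[
Kf=W*f,\qquad Q(f)=\ip{Kf,f},\qquad \eta(w)=\abs{\phi+w}^2-1,\qquad V(w)=K\eta(w),
\]
so that
\[
\E(w):=E(\phi+w)=\tfrac12\LL{\nabla(\phi+w)}2^2+\tfrac14Q(\eta(w)).
\]
Since $W$ is real and even, $K$ is symmetric and preserves real functions. By density of the
test functions, in case $(a)$ we have $Q(f)\ge0$ for every real $f\in L^2$, and in case $(b)$
we have $Kf\ge0$ whenever $0\le f\in L^2$.

\begin{lema}\label{CS}
In case $(a)$, $\LL{Kf}2^2\le\norm W_{2,2}\,Q(f)$ for every real $f\in L^2$.
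\end{lema}
\begin{proof}
The Cauchy-Schwarz inequality for the nonnegative form $Q$, applied to $f$ and $Kf$, gives
$\LL{Kf}2^4\le Q(f)\,Q(Kf)\le Q(f)\norm W_{2,2}\LL{Kf}2^2$.
\end{proof}

The second term in the next inequality is the nonlinear contribution to
$\frac12\frac d{dt}\LL w2^2$; see \eqref{mass}.

\begin{prop}\label{key}
In both cases $(a)$ and $(b)$, every $w\in H^1\cap L^\infty$ satisfies
\begin{equation}\label{eq-key}
\tfrac12\LL{\nabla(\phi+w)}2^2+\abs{\ip{i\phi V(w),w}}\le\E(w)+C(1+\LL w2^2).
\end{equation}
\end{prop}
\begin{proof}
The real functions $\eta=\eta(w)$ and $b=(i\phi)\cdot w$ belong to $L^2$, and
$\ip{i\phi V(w),w}=\ip{K\eta,b}$. Choose $\ve=\pm1$ such that $\ve\ip{K\eta,b}\le0$, and let
$g=\eta+2\ve b$. Then $Q(g)=Q(\eta)-4\abs{\ip{K\eta,b}}+4Q(b)$, that is,
\[
\tfrac12\LL{\nabla(\phi+w)}2^2+\abs{\ip{K\eta,b}}=\E(w)+Q(b)-\tfrac14Q(g).
\]
We have $Q(b)\le\norm W_{2,2}\LL\phi\infty^2\LL w2^2$. In case $(a)$, $Q(g)\ge0$ and the proof
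is complete.

In case $(b)$, let $a=\abs\phi^2-1+2((1+\ve i)\phi)\cdot w$. Then $\LL a2\le C(1+\LL w2)$ and
\[
g=\abs w^2+a=\abs{w+(1+\ve i)\phi}^2-\abs\phi^2-1 .
\]
Hence the positive and negative parts of $g$ satisfy $g_+\le\abs w^2+\abs a$, $g_-\le\abs a$
and $g_-\le1+\LL\phi\infty^2$. Since $K$ preserves positivity,
\begin{align*}
-\tfrac12Q(g)\le\ip{Kg_+,g_-}&\le\ip{K\abs w^2,g_-}+\ip{K\abs a,g_-}\\
&\le\norm W_{1,1}(1+\LL\phi\infty^2)\LL w2^2+\norm W_{2,2}\LL a2^2,
\end{align*}
and \eqref{eq-key} follows.
\end{proof}

\section{Some consequences of assumption (H)}\label{sec-H}
We begin by comparing \eqref{H} with the hypothesis of \cite{dL}.

\begin{lema}\label{reduction}
Condition $(\mathcal W_N)$ implies \eqref{H}.
\end{lema}
\begin{proof}
If $N\le3$, take $p=2$. Let $N\ge4$. As $K$ is symmetric, $W\in\M_{p_4,q_4}$ gives
$W\in\M_{q_4',p_4'}$. The Riesz-Thorin theorem at the midpoint yields $W\in\M_{p,p'}$ with
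$\frac1{p'}=\frac12\big(\frac1{q_4}+\frac1{p_4'}\big)$, and $0<\frac1{p'}<\frac2N\le\frac12$ by
\eqref{p4}.
\end{proof}

From now on the hypotheses of Theorem~\ref{global} are in force. We set
\[
r=2p,\qquad \theta=N\Big(\frac12-\frac1r\Big)=\frac N{2p'}\in(0,1),\qquad
\norm h_X=\LL h2+\LL hr .
\]
The Gagliardo-Nirenberg inequality gives
\begin{equation}\label{GN}
\norm h_X\le C\LL h2^{1-\theta}\HH h^\theta .
\end{equation}
In particular $H^1\hookrightarrow L^r$ and $L^{r'}\hookrightarrow H^{-1}$.

\begin{lema}\label{K}
The operator $K$ is bounded from $L^2+L^p$ to $L^2\cap L^{p'}$. Consequently, $Q$ is a bounded
quadratic form on $L^2+L^p$.
\end{lema}
\begin{proof}
Let $f$ be a real test function. In case $(a)$, Lemma~\ref{CS} gives
$\LL{Kf}2^2\le C\LL{Kf}{p'}\LL fp$. In case $(b)$, $W\in\M_{1,1}\cap\M_{2,2}\subset\M_{p,p}$,
and the same bound follows from $\LL{Kf}2^2\le\LL{Kf}{p'}\LL{Kf}p$. By \eqref{H}, it follows
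that $W\in\M_{p,2}$, and by symmetry $W\in\M_{2,p'}$. The two remaining bounds are \eqref{H}
itself. The continuous extensions of $K$ are consistent, because a function in $L^2\cap L^p$
can be approximated by test functions in both norms at once.
\end{proof}

For $w\in H^1$ we have $\eta(w)=(\abs\phi^2-1+2\phi\cdot w)+\abs w^2\in L^2+L^p$. Thus $V(w)$
and $\E(w)$ are well defined, and \eqref{NGP} for $u=\phi+w$ reads
\begin{equation}\label{eq-w}
\partial_tw=iG(w),\quad w(0)=w_0,\qquad\text{where }\ G(w)=\Delta(\phi+w)-(\phi+w)V(w).
\end{equation}

\begin{lema}\label{lip}
\begin{itemize}
\item[$(i)$] If $\HH v,\HH w\le M$, then
\begin{multline}\label{eq-lip}
\LL{\phi V(v)-\phi V(w)}2+\LL{vV(v)-wV(w)}{r'}\\
+\abs{Q(\eta(v))-Q(\eta(w))}\le C(M)\norm{v-w}_X .
\end{multline}
\item[$(ii)$] The map $G:H^1\to H^{-1}$ is Lipschitz on bounded sets, and $\E\in C^1(H^1,\R)$
with $\E'=-G$.
\item[$(iii)$] If $(v_k)$ is bounded in $H^1$ and $v_k\to v$ in $L^2$, then $v\in H^1$ and
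\begin{equation}\label{defect}
\E(v_k)=\E(v)+\tfrac12\LL{\nabla(v_k-v)}2^2+o(1).
\end{equation}
\end{itemize}
\end{lema}
\begin{proof}
In the identity $\eta(v)-\eta(w)=2\phi\cdot(v-w)+(v+w)\cdot(v-w)$, we estimate the first term
in $L^2$ and the second in $L^p$. With Lemma~\ref{K}, this gives
\[
\norm{\eta(v)-\eta(w)}_{L^2+L^p}+\norm{V(v)-V(w)}_{L^2\cap L^{p'}}\le C(M)\norm{v-w}_X .
\]
Comparing with $0$, we see that $\eta$ and $V$ are also bounded in these norms by $C(M)$ on the
ball of radius $M$ of $H^1$. Now (i) follows from H\"older's inequality, since
$\frac1{r'}=\frac1r+\frac1{p'}$.

The first claim in (ii) follows from (i). The map $\eta:H^1\to L^2+L^p$ is a continuous
polynomial of degree two, with $\eta'(w)h=2(\phi+w)\cdot h$. By the chain rule, $\E$ is of
class $C^1$ and
\[
\E'(w)h=\ip{\nabla(\phi+w),\nabla h}+\ip{V(w),(\phi+w)\cdot h}=-\ip{G(w),h}.
\]

In (iii), $v_k\rightharpoonup v$ weakly in $H^1$, and $Q(\eta(v_k))\to Q(\eta(v))$ by
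\eqref{GN} and \eqref{eq-lip}. Expanding $\LL{\nabla(\phi+v)+\nabla(v_k-v)}2^2$, we obtain
\eqref{defect}.
\end{proof}

\section{Stability}\label{sec-stab}
We need a weak form of the Strichartz estimates, which follows from Young's inequality. For
$0<\tau\le1$ and $J=[0,\tau]$, let
\[
\norm z_J=\sup_{t\in J}\LL{z(t)}2+\norm z_{L^2(J,L^r)},\qquad
Dg(t)=\int_0^te^{i(t-s)\Delta}g(s)\,ds .
\]

\begin{lema}\label{disp}
If $h\in L^2$, $f\in C(J,L^2)$ and $g\in C(J,L^2\cap L^{r'})$, then
\[
\norm{e^{it\Delta}h+Df+Dg}_J\le
C\big(\LL h2+\norm f_{L^1(J,L^2)}+\tau^{\frac{1-\theta}2}\norm g_{L^2(J,L^{r'})}\big).
\]
\end{lema}
\begin{proof}
The operator $e^{it\Delta}$ is unitary on $L^2$ and its kernel has modulus
$(4\pi\abs t)^{-N/2}$. By interpolation, its norm from $L^{r'}$ to $L^r$ is at most
$\abs t^{-\theta}$. Let
$\kappa=\int_{-\tau}^\tau\abs t^{-\theta}\,dt=2\tau^{1-\theta}/(1-\theta)$. Young's inequality
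in the time variable gives $\norm{Dg}_{L^2(J,L^r)}\le\kappa\norm g_{L^2(J,L^{r'})}$ and
\[
\LL{Dg(t)}2^2=\int_0^t\!\!\int_0^t\ip{e^{i(s'-s)\Delta}g(s),g(s')}\,ds\,ds'
\le\kappa\norm g_{L^2(J,L^{r'})}^2 .
\]
This settles the term $Dg$. It also shows that
\[
\Big|\int_J\ip{e^{it\Delta}h,g(t)}\,dt\Big|=\abs{\ip{e^{i\tau\Delta}h,Dg(\tau)}}
\le\kappa^{1/2}\LL h2\norm g_{L^2(J,L^{r'})},
\]
so that $\norm{e^{it\Delta}h}_J\le C\LL h2$ by duality. We apply this to $e^{-is\Delta}f(s)$ in
place of $h$ and integrate in $s$. By Minkowski's inequality,
$\norm{Df}_J\le C\norm f_{L^1(J,L^2)}$.
\end{proof}

For $n\ge1$, let $P_n$ be the Fourier multiplier by the characteristic function of
$\{\abs\xi\le n\}$, and let $H_n=P_nL^2$. Then $H_n\subset H^1\cap L^\infty$, the norms of $L^2$
and $H^1$ are equivalent on $H_n$, and $P_n:H^{-1}\to H_n$ is bounded. By \eqref{GN} and
\eqref{eq-lip},
\begin{equation}\label{PG}
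\LL{P_nG(v)-P_nG(w)}2\le C(n,M)\LL{v-w}2^{1-\theta}\qquad\text{if }\HH v,\HH w\le M .
\end{equation}

\begin{definition}
An \emph{$n$-solution} is a function $w\in C(\R,L^2)$, bounded in $H^1$ on bounded intervals,
such that
\begin{equation}\label{nsol}
P_nw(t)=P_nw(0)+i\int_0^tP_nG(w(s))\,ds,\qquad t\in\R .
\end{equation}
A \emph{weak solution} is a function which is an $n$-solution for every $n$.
\end{definition}

The integrand in \eqref{nsol} is continuous in $L^2$ by \eqref{PG}. Both notions are invariant
under translations in time, and every $w\in C(\R,H^1)$ which solves \eqref{eq-w} in the sense
of distributions is a weak solution.

\begin{prop}\label{stability}
Let $v$ and $w$ be $n$-solutions with $\HH{v(t)},\HH{w(t)}\le M$ for $\abs t\le T$. Then
\[
\sup_{\abs t\le T}\LL{v(t)-w(t)}2\le C(M,T)\big(\LL{v(0)-w(0)}2+n^{\theta-1}\big).
\]
For weak solutions the term $n^{\theta-1}$ can therefore be dropped. In particular, a weak
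solution is determined by its initial value.
\end{prop}
\begin{proof}
Fix a smooth function $\chi$, supported in the unit ball, with $\chi(0)=1$. Let $S_n$ be the
Fourier multiplier by $\chi(\xi/n)$. Then $S_nP_n=S_n$, and $S_n$ is the convolution with a
Schwartz function whose $L^1$-norm does not depend on $n$. Since
$\abs{1-\chi(\xi/n)}\le C\min\{1,\abs\xi/n\}$, inequality \eqref{GN} gives
\begin{equation}\label{tail}
\norm{h-S_nh}_X\le Cn^{\theta-1}\HH h .
\end{equation}

Let $z=v-w$. By \eqref{nsol}, $\partial_tS_nz=i\Delta S_nz+f+g$, where
\[
f=-iS_n\big(\phi V(v)-\phi V(w)\big),\qquad g=-iS_n\big(vV(v)-wV(w)\big).
\]
By \eqref{GN} and \eqref{eq-lip}, we have $f\in C(\R,L^2)$, $g\in C(\R,L^2\cap L^{r'})$, and
$\LL f2+\LL g{r'}\le C(M)\norm z_X$ on $[-T,T]$. Duhamel's formula reads
$S_nz=e^{it\Delta}S_nz(0)+Df+Dg$. For $\tau\le\min\{1,T\}$, we estimate $S_nz$ by
Lemma~\ref{disp} and $z-S_nz$ by \eqref{tail}, and find
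\[
\norm z_J\le C\LL{z(0)}2+C(M)\,\tau^{\frac{1-\theta}2}\norm z_J+CMn^{\theta-1}.
\]
The norm $\norm z_J$ is finite because $z$ is bounded in $H^1$. Take $\tau=T/k$, with an integer
$k=k(M,T)$ so large that $\tau\le1$ and $C(M)\tau^{\frac{1-\theta}2}\le\frac12$. The middle term
is then absorbed, which proves the estimate on $[0,\tau]$. Repeating this $k$ times covers
$[0,T]$. Negative times reduce to positive ones on replacing $\phi,v(t),w(t)$ by
$\bar\phi,\bar v(-t),\bar w(-t)$.
\end{proof}

\section{Global existence}\label{sec-global}
\begin{proof}[Proof of Theorem~\ref{global}]
Let $\HH{w_0}\le R$.

\medskip\noindent\emph{Step 1. Global approximate solutions.}
By Lemma~\ref{lip}-(ii) and the Cauchy-Lipschitz theorem, the ordinary differential equation
\[
\partial_tw_n=iP_nG(w_n),\qquad w_n(0)=P_nw_0,
\]
has a maximal solution in $H_n$, which is global unless $\LL{w_n}2$ blows up in finite time.
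Since $\frac d{dt}\E(w_n)=-\ip{P_nG(w_n),iP_nG(w_n)}=0$, its energy is the constant
$E_n:=\E(P_nw_0)$. Note that $\abs{E_n}\le C(R)$ and $E_n\to E_0$. As $P_nw_n=w_n$ and $V(w_n)$
is real,
\begin{equation}\label{mass}
\frac12\frac d{dt}\LL{w_n}2^2=\ip{iG(w_n),w_n}=\ip{i\Delta\phi,w_n}-\ip{i\phi V(w_n),w_n}.
\end{equation}
Proposition~\ref{key} therefore yields
\[
\LL{\nabla(\phi+w_n)}2^2+\Big|\frac d{dt}\LL{w_n}2^2\Big|\le C(R)(1+\LL{w_n}2^2).
\]
By Gronwall's lemma, $w_n$ is global and, for every $T>0$,
\begin{equation}\label{bound}
\HH{w_n(t)}\le C(R,T),\qquad \abs t\le T,\ n\ge1 .
\end{equation}

\noindent\emph{Step 2. Existence and uniqueness of a weak solution.}
If $m\ge n$, then $w_m$ is an $n$-solution. By \eqref{bound} and Proposition~\ref{stability},
$(w_n)$ is a Cauchy sequence in $C([-T,T],L^2)$ for every $T$. Its limit $w$ satisfies
$w(0)=w_0$ and the bound \eqref{bound}. By \eqref{PG}, we may let $m\to\infty$ in \eqref{nsol}
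written for $w_m$. Hence $w$ is a weak solution, and by Proposition~\ref{stability} it is the
only one with initial value $w_0$.

\medskip\noindent\emph{Step 3. Conservation of energy.}
Applying \eqref{defect} to the sequence $w_n(t)$, we get $\E(w(t))\le\lim E_n=\E(w(0))$ for all
$t\in\R$. By uniqueness every weak solution arises from Step~2, so every weak solution satisfies
this inequality. For the weak solution $s\mapsto w(t+s)$ at time $s=-t$, it says that
$\E(w(0))\le\E(w(t))$. Thus $\E(w(t))=E_0$.

\medskip\noindent\emph{Step 4. Continuity in $H^1$.}
Let $t_k\to t$ and $w_0^k\to w_0$ in $H^1$, and let $w^k$ be the weak solution with initial
value $w_0^k$. The sequence $w^k(t_k)$ is bounded in $H^1$ by \eqref{bound}. It converges to
$w(t)$ in $L^2$, by Proposition~\ref{stability} and because $w\in C(\R,L^2)$. By Step~3,
\[
\E(w^k(t_k))=\E(w_0^k)\to\E(w_0)=\E(w(t)),
\]
so \eqref{defect} shows that $w^k(t_k)\to w(t)$ in $H^1$. Hence $(t,w_0)\mapsto w(t)$ is
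continuous from $\R\times H^1$ to $H^1$. It follows that $w\in C(\R,H^1)$, and that
$w_0\mapsto w\in C(I,H^1)$ is continuous for every compact interval $I$.

Now $G(w)\in C(\R,H^{-1})$, and letting $n\to\infty$ in \eqref{nsol} gives
$w(t)=w_0+i\int_0^tG(w(s))\,ds$ in $H^{-1}$. So $w$ belongs to $C^1(\R,H^{-1})$ and solves
\eqref{eq-w}. Any solution of \eqref{eq-w} in $C(\R,H^1)$ is a weak solution, and therefore
equals $w$. This proves existence, uniqueness and (i).

\medskip\noindent\emph{Step 5. Linear growth.}
In case $(a)$, Lemma~\ref{CS} gives
$\LL{V(w_n)}2^2\le\norm W_{2,2}\,Q(\eta(w_n))\le4\norm W_{2,2}E_n$. Inserting this in
\eqref{mass}, we obtain for every $\delta>0$
\[
\Big|\frac d{dt}\big(\delta+\LL{w_n}2^2\big)^{1/2}\Big|
\le\LL{\Delta\phi}2+2\LL\phi\infty\sqrt{\norm W_{2,2}E_n}.
\]
We integrate from $0$ to $t$, and let $\delta\to0$ and $n\to\infty$. This gives \eqref{linear}
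and completes the proof.
\end{proof}

\end{document}
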